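\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{exam}[equation]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Frac}{\operatorname{\mathsf{Frac}}}
\newcommand{\val}{\operatorname{\mathsf{val}}}
\newcommand{\ord}{\operatorname{\mathsf{ord}}}
\newcommand{\ad}{\operatorname{\mathsf{ad}}}
\newcommand{\y}{\hat y}

\begin{document}

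\title[Artin's conjecture for filtered deformations]{Artin's conjecture for filtered deformations of commutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textbf{MSC Numbers (2020)}: 14A22, 16K40, 16S32, 16S36, 16W70 \newline
\textbf{Keywords}: Weyl algebra, Ore extension, noncommutative surface, division algebra, Kleinian singularity}

\begin{abstract}
Let $\A$ be a filtered complex algebra whose associated graded algebra is a finitely generated commutative domain of Krull dimension two. The subalgebras $\A_h$ of the Weyl algebra, with relation $yx-xy=h(x)$, are the case where this domain is a polynomial ring. We prove Artin's conjecture on the birational classification of noncommutative surfaces for every such $\A$: either $\A$ is commutative, or its division ring of fractions is that of the differential operators on a curve. No assumption is made on singularities or on homological dimensions. More precisely, a noncommutative $\A$ either becomes a ring of differential operators after inverting one element, or is equivalent as an order to a quantized Kleinian singularity. We deduce a L\"uroth theorem for the algebras of this class that embed in the Weyl skew field.
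\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Given a $\CC$-algebra $\A$, call an exhaustive algebra filtration $F_0\subseteq F_1\subseteq\cdots$ of $\A$ \emph{admissible} if $\gr\A$ is a finitely generated commutative domain of Krull dimension two. An algebra with such a filtration is a noetherian domain of Gelfand--Kirillov dimension two, so it has a division ring of fractions $\Frac\A$. Our goal is to determine all the division rings which arise in this way.

The first examples are the algebras $\A_h$, for $0\neq h\in\CC[x]$, generated by $x$ and $\y$ with $\y x-x\y=h$. They are exactly the noncommutative filtered deformations of a polynomial ring in two variables of positive degrees (Example~\ref{Ex:Ah}). Benkart, Lopes and Ondrus \cite{BLO} studied them as subalgebras of the Weyl algebra $\A_1$. Lopes and Solotar \cite{LS} computed their Hochschild cohomology, and hence their infinitesimal deformations. That cohomology depends strongly on $h$, but $\Frac\A_h$ is always the Weyl skew field $\D_1=\Frac\A_1$. Other examples are the minimal primitive quotients of $U(\mathfrak{sl}_2)$, the algebras of Crawley-Boevey and Holland \cite{CBH}, and the endomorphism rings of the ideals of $\A_1$. In general $\gr\A$ is neither normal nor Cohen--Macaulay, and $\A$ has no useful presentation.

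All of these algebras are affine noncommutative surfaces, and the central problem on such surfaces is a conjecture of Artin \cite{Ar} (see also \cite{SV}). It predicts that the function skew field of a noncommutative surface is finite over its center, or is that of a quantum projective plane, or is the division ring of an Ore extension of the function field of a curve. The last class includes $\Frac\DD(Y)$, where $\DD(Y)$ is the ring of differential operators on a smooth affine curve $Y$.

The closest earlier results known to us are the following. Bell and Smoktunowicz \cite{BS} proved that a finitely generated domain of Gelfand--Kirillov dimension two \emph{which has a nonzero locally nilpotent derivation} is PI or birational to some $\DD(Y)$. Crawley-Boevey \cite{CB} showed that the noncommutative algebras of \cite{CBH} are birational to $\A_1$. Losev \cite{Lo} showed that these algebras exhaust the filtered quantizations of Kleinian singularities. For our class of algebras, Bell \cite{Be} proved that in positive characteristic they are all PI. Rains \cite{Ra} treated the complementary situation in which $\gr\A$ is a twisted homogeneous coordinate ring of an elliptic curve. Poisson analogues of the problem are studied in \cite{GZ}.

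Here is the plan of the paper. Section~\ref{S:poisson} describes the Poisson structure of $\gr\A$. In Section~\ref{S:frames} we show that, when this structure vanishes along a curve, the filtration can be moved to a new admissible filtration. Section~\ref{S:term} proves that this process stops. Section~\ref{S:defect} deals with the remaining case, in which $\gr\A$ has finite codimension in a Kleinian singularity. The main results are deduced in Section~\ref{S:main}, and they read as follows.

\begin{thmA}[Corollary~\ref{C:artin}]
If $\A$ has an admissible filtration, then either $\A$ is commutative or $\Frac\A\cong\Frac\DD(Y)$ for a smooth affine curve $Y$. In particular, Artin's conjecture holds for $\A$.
\end{thmA}

Every curve occurs (Example~\ref{Ex:genus}), so this is a complete list. The theorem follows from a statement about the algebra itself.

\begin{thmB}[Theorem~\ref{T:main}]
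If $\A$ is noncommutative and has an admissible filtration, then at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a nonzero $f\in\A$, with $\ad f$ locally nilpotent, such that $\A[f^{-1}]\cong\DD(Y)$ for a smooth affine curve $Y$.
\item There is a nonzero left ideal $J$ of $\A$ such that $\{b\in\Frac\A\mid Jb\subseteq J\}$ is a filtered quantization of $\CC[x,y]^\Gamma$, for a finite subgroup $\Gamma\subset \mathrm{SL}_2(\CC)$. In this case $\Frac\A\cong\D_1$.
\end{enumerate}
\end{thmB}

The equality $\Frac\A_h=\D_1$, and the theorem of Alev and Dumas \cite{AD} on the invariants of $\A_1$ under finite groups, are instances of the next result.

\begin{thmC}[Theorem~\ref{T:luroth}]
If a noncommutative subalgebra of $\D_1$ has an admissible filtration, then its division ring of fractions is isomorphic to $\D_1$.
\end{thmC}

We do not prove Artin's conjecture in general: the proofs use that $\gr\A$ is commutative, finitely generated and a domain.

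Several ideas come from elsewhere. Varying the filtration goes back to Dixmier's use of Newton polygons \cite{Di}. We do it by a form of the Gr\"obner walk \cite{CKM}, applied to Khovanskii bases as in \cite{KM,EH}. The minimization in Section~\ref{S:defect} is modeled on the orders of minimal second Chern class of Artin and de Jong \cite{AdJ}. The alternative in Theorem~B resembles that of Miyanishi and Tsunoda \cite{MT} for open surfaces.

We use the following notation. Given an admissible filtration, $\deg a$ and $\bar a\in\gr\A$ are the degree and the leading form of $0\neq a\in\A$. The filtration is \emph{connected} if $F_0=\CC$. From now on \emph{$\A$ is noncommutative}. Thus the filtration is nontrivial, and we rescale it so that the degrees generate $\ZZ$. Let $r\geq1$ be the largest integer such that $\deg[a,b]\leq\deg a+\deg b-r$ for all $a,b$. The commutator then induces a nonzero Poisson bracket of degree $-r$ on $G=\gr\A$.

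\section{Some results on the associated graded algebra}\label{S:poisson}

We first dispose of the filtrations which are not connected. The argument is standard (\textit{cf.}\ \cite{BS}).

\begin{lemma}\label{L:notconn}
If $\A$ has an admissible filtration with $F_0\neq\CC$, then Theorem~\textup{B(a)} holds.
\end{lemma}

\begin{proof}
The algebra $R=F_0=G_0$ is a finitely generated commutative domain. It has dimension one, because $\CC\neq G_0\neq G$. Its elements are locally ad-nilpotent. Fix $x\in R\setminus\CC$. If $\deg a>0$, then $x$ and $\bar a$ are algebraically independent. A nonzero Poisson bracket on a field of transcendence degree two does not vanish on such a pair. So the centralizer of $x$ is $R$.

Applying $\ad x$ repeatedly, we find $a$ with $0\neq f=[a,x]\in R$. After multiplying $a$ by an element of $R$, we may assume that $Y=\operatorname{Spec}R[f^{-1}]$ is smooth. The powers of $f$ form an Ore set, and $y=f^{-1}a$ satisfies $[y,x]=1$. On $\A[f^{-1}]$, the derivation $\ad x$ is locally nilpotent with kernel $R[f^{-1}]$. Hence $\A[f^{-1}]=\bigoplus_{n\geq0}R[f^{-1}]y^n$, and $\ad y$ preserves $R[f^{-1}]$. As $[y,x]=1$, this vector field on $Y$ has no zeros. So $\A[f^{-1}]\cong\DD(Y)$.
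\end{proof}

For the rest of the section the filtration is connected. Let $S$ be the normalization of $G$ and $\mathfrak c\subseteq G$ the conductor. Let $X=\operatorname{Proj}S$, a smooth projective curve with function field $K$. The homogeneous fractions of $S$ form a ring $K[t^{\pm1}]$ with $\deg t=1$. By Demazure's theorem \cite{De}, there is a $\QQ$-divisor $L=\sum_p(l_p/m_p)\,p$ of positive degree, with $m_p\geq 1$ and $\gcd(l_p,m_p)=1$, such that
\[
S=\bigoplus_{n\geq0}H^0(X,\lfloor nL\rfloor)\,t^n .
\]
The points $p\in X$ correspond to the homogeneous height one primes $\mathfrak p_p$ of $S$. The valuation of $\mathfrak p_p$ is $\nu_p(\varphi t^n)=m_p\ord_p\varphi+l_pn$, for $\varphi\in K^*$. So for homogeneous $f\neq 0$,
\begin{equation}\label{E:sum}
\sum_{p\in X}\nu_p(f)/m_p=\deg f\cdot\deg L .
\end{equation}

The bracket extends to $K[t^{\pm1}]$. It vanishes on $K\times K$, and $\{t,\varphi\}=t^{1-r}\theta(\varphi)$ for a nonzero rational vector field $\theta$ on $X$. Let $o_p$ be the order of $\theta$ at $p$, and put
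\[
\lambda_p=m_p(1-o_p)+l_pr .
\]
Thus $\lambda_p=\nu_p(t^rz^{1-o_p})$, where $z$ is a local parameter at $p$. For $f=\varphi t^n$ and $g=\psi t^{n'}$ we have $\{f,g\}/fg=t^{-r}\bigl(n\,\theta(\psi)/\psi-n'\theta(\varphi)/\varphi\bigr)$. Therefore
\begin{equation}\label{E:bracket}
\nu_p(\{f,g\})\geq\nu_p(f)+\nu_p(g)-\lambda_p ,
\end{equation}
with equality if and only if $(\deg f,\nu_p(f))$ and $(\deg g,\nu_p(g))$ are linearly independent.

Call $p$ \emph{polar} if $\lambda_p\leq0$. Call the filtration \emph{symplectic} if it is connected and no point is polar.

\begin{prop}\label{P:poisson}
The following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda_p\leq1$ for all $p$, and if $\lambda_p=1$ then $\mathfrak c\not\subseteq\mathfrak p_p$.
\item $X\cong\mathbb P^1$ and
\begin{equation}\label{E:adj}
2=r\deg L+\sum_{p\in X}(1-\lambda_p/m_p).
\end{equation}
There is at most one polar point. If $p$ is polar, then $m_q>1$ for at most one $q\neq p$.
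\item If the filtration is symplectic, then $\dim S/G<\infty$ and $S$ is a Kleinian singularity $\CC[x,y]^\Gamma$, where $\Gamma$ may be trivial. Moreover the bracket is nondegenerate away from the vertex, and the local cohomology $H^2_{S_+}(S)$ lies in negative degrees.
\end{enumerate}
\end{prop}

\begin{proof}
Since $S$ is finite over $G$, there is a homogeneous $f\in G$ of positive degree with $\nu_p(f)=0$. Take a homogeneous $g\in S$ with $\nu_p(g)=1$. By \eqref{E:bracket}, $\nu_p(\{f,g\})=1-\lambda_p$. By Seidenberg's theorem \cite{Se}, the derivation $\{f,-\}$ of $G$ preserves $S$. So $\lambda_p\leq1$. This derivation then preserves $\mathfrak c$, and hence each prime minimal over $\mathfrak c$. If $\lambda_p=1$, it does not preserve $\mathfrak p_p$. This proves (a).

We have $o_p=1-\lambda_p/m_p+rl_p/m_p$. Summing over $p$, we see that the right side of \eqref{E:adj} is the Euler characteristic of $X$. Each term $1-\lambda_p/m_p$ is nonnegative. It is at least $1/2$ if $m_p>1$, and at least $1$ if $p$ is polar. Since $r\deg L>0$, part (b) follows.

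Suppose that no point is polar. By (a), $\mathfrak c$ lies in no height one prime, so $\dim S/G<\infty$. The functions $f,g$ above are \'etale coordinates at the generic point of $\mathfrak p_p$. So the homogeneous Poisson bivector has no zero and no pole along any divisor. Its inverse generates the canonical module of $S$ and has degree $r$. Thus $S$ is Gorenstein with $a$-invariant $-r<0$, which gives the claim on local cohomology. It also shows that $S$ has a rational singularity \cite{Wa}, and a rational Gorenstein surface singularity is Kleinian.
\end{proof}

\section{Frames and the variation of the filtration}\label{S:frames}

We write elements of $\ZZ^2$ as $\alpha=(i,j)$, and set $\rho=(0,1)$ and $w_s(\alpha)=i+sj$. Given a rational $s>0$, order $\ZZ^2$ first by $w_s$ and then by $j$. A \emph{frame of slope $s$} is a map $\val:\A\setminus\{0\}\to\ZZ^2$ with the following properties, where $\val 0=-\infty$.
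\begin{enumerate}[label=\textup{(F\arabic*)}]
\item We have $\val(ab)=\val a+\val b$, $\val(a+b)\leq\max(\val a,\val b)$ and $\val\CC^*=0$. If $\val a=\val b$, then $\val(a-cb)<\val a$ for some $c\in\CC$.
\item The semigroup $\Sigma=\val(\A\setminus\{0\})$ is finitely generated and generates $\ZZ^2$ as a group. It spans the cone $\{j\geq0,\ i\geq\kappa j\}$, for some rational $\kappa\geq0$.
\item We have $\val[a,b]\leq\val a+\val b-\rho$, with equality if $\val a$ and $\val b$ are linearly independent.
\end{enumerate}

\subsection{The frame of a polar point}

Suppose that a connected admissible filtration has a polar point $p$. Put $m=\max_{q\neq p}m_q$. For a homogeneous $f\neq0$ in $K[t^{\pm1}]$, define $j(f)$ and $i(f)$ by
\begin{equation}\label{E:ij}
j(f)=m\sum_{q\neq p}\frac{\nu_q(f)}{m_q}=m\Bigl(\deg f\cdot\deg L-\frac{\nu_p(f)}{m_p}\Bigr),\qquad \deg f=m\,i(f)+r\,j(f).
\end{equation}

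\begin{lemma}\label{L:frame}
The map $\val a=(i(\bar a),j(\bar a))$ is a frame of slope $s=r/m$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:poisson}(b), $j$ takes integer values. By \eqref{E:adj},
\[
r\deg L-\lambda_p/m_p=1-\sum_{q\neq p}(1-1/m_q)=1/m .
\]
So an element of degree $r$ with $\nu_p=\lambda_p$ has $(i,j)=\rho$. An element of degree $n$ with $j=0$ exists if and only if $n(\deg L-l_p/m_p)\in\ZZ$, that is, if and only if $m$ divides $n$. Hence $(i,j)$ identifies the group of all pairs $(\deg f,\nu_p(f))$ with $\ZZ^2$.

We have $\deg=mw_s$, and in a fixed degree a larger $j$ means a smaller $\nu_p$. This gives (F1), and \eqref{E:bracket} gives (F3).

The semigroup $\Sigma$ generates $\ZZ^2$ because $G$ and $S$ have the same fractions. On $\Sigma$ we have $j\geq0$ and
\[
0\leq\nu_p/m_p=(m\deg L)\,i+(\lambda_p/m_p)\,j .
\]
As $\lambda_p\leq0$, the second inequality reads $i\geq\kappa j$ with $\kappa\geq0$. It remains to find a nonzero element of $\Sigma$ on each boundary ray, since finite generation then follows. Some homogeneous $f\in G$ of positive degree has $\nu_p(f)=0$, which gives one ray. Since $X\cong\mathbb P^1$, some homogeneous $x\in S$ of positive degree has $\nu_q(x)=0$ for all $q\neq p$. By Proposition~\ref{P:poisson}(a), a power of $x$ lies in $\mathfrak c\subseteq G$. This gives the ray $j=0$.
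\end{proof}

Counting the points of $\Sigma$ in a triangle, we obtain
\begin{equation}\label{E:vol}
\lim_{n\to\infty}\frac{2\dim F_n}{n^2}=\frac1{m^2(s+\kappa)} .
\end{equation}

\subsection{Moving to the next wall}\label{SS:wall}

Let $\val$ be a frame of slope $s$. Choose nonzero generators $\alpha_1,\dots,\alpha_N$ of $\Sigma$. Choose also finitely many pairs $(E,E')$ in $\mathbb N^N$ which generate the congruence defining $\Sigma$. We make these choices once and for all for each semigroup $\Sigma$.

Take $a_k\in\A$ with $\val a_k=\alpha_k$. For each $\alpha\in\Sigma$, fix an ordered monomial $b_\alpha$ in the $a_k$ with $\val b_\alpha=\alpha$. Since $\Sigma$ is well ordered, (F1) shows that the $b_\alpha$ form a basis of $\A$. We have finitely many relations
\begin{equation}\label{E:rels}
[a_k,a_l]=\sum_{\gamma\leq\alpha_k+\alpha_l-\rho}c_\gamma b_\gamma,\qquad a^E-c\,a^{E'}=\sum_{\gamma<\val a^E}c_\gamma b_\gamma\quad(c\neq0).
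\end{equation}
A \emph{test pair} is a pair $(\alpha,\gamma)$, where $\alpha$ is the bound $\alpha_k+\alpha_l-\rho$ or $\val a^E$ in one of these relations, $\gamma\neq\alpha$, and $b_\gamma$ occurs in that relation.

For each test pair, $w_\sigma(\gamma)<w_\sigma(\alpha)$ when $\sigma$ is slightly larger than $s$. The \emph{wall} $s_1$ is the least $\sigma>s$ at which equality holds for some test pair. It is rational, and we put $s_1=\infty$ if there is no such $\sigma$. Write $\gamma\prec\alpha$ if $w_\sigma(\gamma)<w_\sigma(\alpha)$ for all $\sigma\in(s,s_1)$. This partial order is compatible with addition, it implies $\gamma<\alpha$, and $0\prec\rho$.

\begin{lemma}\label{L:rewrite}
For $\alpha,\beta\in\Sigma$ we have
\[
b_\alpha b_\beta\in\CC^*b_{\alpha+\beta}+\sum_{\gamma\prec\alpha+\beta}\CC b_\gamma,\qquad [b_\alpha,b_\beta]\in\sum_{\gamma\preceq\alpha+\beta-\rho}\CC b_\gamma .
\]
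If $\alpha$ and $\beta$ are linearly independent, then $b_{\alpha+\beta-\rho}$ occurs in $[b_\alpha,b_\beta]$.
\end{lemma}

\begin{proof}
Any word in the $a_k$ of value $\alpha$ can be turned into $b_\alpha$ by exchanging adjacent letters and by exchanging $a^E$ with $a^{E'}$. By \eqref{E:rels}, each move multiplies the word by a nonzero scalar and adds words of values $\gamma\prec\alpha$. By induction on $\alpha$, the word lies in $\CC^*b_\alpha+\sum_{\gamma\prec\alpha}\CC b_\gamma$. This proves the first formula. The second follows from it by the Leibniz rule, and the last claim is (F3).
\end{proof}

\begin{prop}\label{P:wall}
The following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $s_1=\infty$, then $\A$ has an admissible filtration which is not connected.
\item If $s_1=r'/m_0$ in lowest terms, then $\deg'(\sum c_\alpha b_\alpha)=\max_{c_\alpha\neq0}m_0w_{s_1}(\alpha)$ defines a connected admissible filtration, whose bracket has degree $-r'$. Its curve has a point $p_0$ with $m_{p_0}=m_0$, $\lambda_{p_0}=1$ and $\nu_{p_0}(\bar b_\alpha)=j(\alpha)$ for all $\alpha\in\Sigma$.
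\end{enumerate}
\end{prop}

\begin{proof}
In case (a), order $\ZZ^2$ first by $j$ and then by $i$. In case (b), order it first by $w_{s_1}$ and then by $-j$. In both cases the new order refines $\prec$. By Lemma~\ref{L:rewrite}, the largest $\alpha$ occurring in an element of $\A$ is then additive on products.

Filter $\A$ by the largest $j(\alpha)$ in case (a), and by $\deg'$ in case (b). The associated graded algebra $G'$ is a domain with basis $\{\bar b_\alpha\}$, so it is generated by the $\bar a_k$. It is commutative by Lemma~\ref{L:rewrite}. It has dimension at least two, since elements with independent values are algebraically independent, and at most $\operatorname{GKdim}\A=2$. In case (a), the part of degree zero contains all $b_\alpha$ with $j(\alpha)=0$, so it is not $\CC$.

In case (b) the filtration is connected. By Lemma~\ref{L:rewrite}, the bracket has degree $-m_0w_{s_1}(\rho)=-r'$. The least $j(\alpha)$ occurring in an element of $G'$ defines a homogeneous valuation with value group $\ZZ$. It is nonnegative on $G'$ and vanishes on some element of positive degree. So it is $\nu_{p_0}$ for a point $p_0$. The degrees of the homogeneous fractions with $\nu_{p_0}=0$ form the group $m_0\ZZ$, whence $m_{p_0}=m_0$. Finally, \eqref{E:bracket} and Lemma~\ref{L:rewrite} give $\lambda_{p_0}=j(\rho)=1$.
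\end{proof}

\subsection{Crossing the wall}

Suppose that $s_1<\infty$ and that the filtration $\deg'$ is not symplectic. It then has a polar point $p'$, and $p'\neq p_0$. Lemma~\ref{L:frame} gives a new frame, with data $\Sigma'$, $\kappa'$, $m'$ and slope $s'=r'/m'$. By Proposition~\ref{P:poisson}(b), either $m'=m_0$ or $m_0=1<m'$. We call the step \emph{ordinary} in the first case and \emph{exceptional} in the second.

\begin{lemma}\label{L:cross}
The following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item In an exceptional step, $\kappa'\leq\kappa-1$.
\item In an ordinary step, $s'=s_1$ and $\kappa'=\kappa$. On each line $w_{s_1}=\mathrm{const}$, the sets $\Sigma$ and $\Sigma'$ have the same number of points. If their $j$-coordinates are $j_1<\dots<j_n$ and $j'_1<\dots<j'_n$, then $j_k\leq j'_k$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute the limit \eqref{E:vol} for $\deg'$ once with $\Sigma$ and once with $\Sigma'$. This gives
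\[
m_0^2(s_1+\kappa)=m'^2(s'+\kappa').
\]
In an exceptional step this reads $m'^2\kappa'=\kappa-(m'-1)r'$. Since $\kappa'\geq0$, part (a) follows.

In an ordinary step it gives $\kappa'=\kappa$. Let $V$ be a homogeneous component of $G'$. The numbers $j_k$ are the values of $\nu_{p_0}$ on $V\setminus\{0\}$. The numbers $j'_k$ are the values of the function $j'$ defined by \eqref{E:ij} at $p'$. So $n=\dim V$ in both cases. As $m_{p_0}=m'$, formula \eqref{E:ij} shows that $j'(f)\geq\nu_{p_0}(f)$ for $0\neq f\in V$. The subspace of $V$ where $j'\leq j'_k$ has dimension $k$. On it $\nu_{p_0}$ takes $k$ distinct values, all at most $j'_k$. Hence $j_k\leq j'_k$.
\end{proof}

\section{Termination of the process}\label{S:term}

\begin{thm}\label{T:term}
If $\A$ has an admissible filtration, then it has one which is either symplectic or not connected.
\end{thm}

\begin{proof}
Suppose not. Then Lemma~\ref{L:frame} and Proposition~\ref{P:wall} produce an infinite sequence of frames. By Lemma~\ref{L:cross}, only finitely many steps are exceptional. Discarding the beginning of the sequence, we get frames with slopes $s_0<s_1<\cdots$ and semigroups $\Sigma_0,\Sigma_1,\dots$, all with the same $\kappa$.

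Put $\ell(i,j)=i-\kappa j$ and $\mathcal C=\{\alpha\in\ZZ^2\mid j\geq0,\ \ell\geq0\}$. The \emph{gaps} of $\Sigma_n$ are the points of $\mathcal C\setminus\Sigma_n$. On a line $w_s=\mathrm{const}$, the function $\ell$ decreases as $j$ increases. So Lemma~\ref{L:cross}(b) gives the following.
\begin{enumerate}
\item[($*$)] On each line $w_{s_{n+1}}=\mathrm{const}$, the semigroups $\Sigma_n$ and $\Sigma_{n+1}$ have the same number of gaps. The sum of $\ell$ over these gaps does not decrease from $n$ to $n+1$. It stays the same only if the gaps on that line stay the same.
\end{enumerate}
Fix $0\neq\eta\in\Sigma_0$ with $\ell(\eta)=0$. On every line $w_s=w_s(\eta)$, it is the point of $\mathcal C$ with the largest $j$. So $\eta\in\Sigma_n$ for all $n$, again by Lemma~\ref{L:cross}(b).

\smallskip
\textit{Step 1: $\ell$ is bounded on the gaps of each $\Sigma_n$.} By (F2), $\Sigma_n$ contains a translate $\gamma+\mathcal C$, and a point $\xi\neq0$ with $j(\xi)=0$. By (F3), if $\alpha\in\Sigma_n$ and $j(\alpha)>0$, then $\alpha+\xi-\rho\in\Sigma_n$. If $\beta\in\mathcal C$ and $\ell(\beta)$ is large, then $\beta-j(\gamma)(\xi-\rho)$ lies in $\gamma+\mathcal C$. Adding $\xi-\rho$ to this point $j(\gamma)$ times shows that $\beta\in\Sigma_n$.

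\smallskip
\textit{Step 2: $\Sigma_n+\ZZ\eta$ is eventually constant.} Consider the monoid $\Pi=\{\alpha\in\ZZ^2\mid\ell\geq0\}/\ZZ\eta$. It has finitely many classes in each range $\ell\leq c$. Call a class \emph{missing} at stage $n$ if it does not meet $\Sigma_n$. By Step 1, finitely many classes are missing. Every other class contains only finitely many gaps, and almost all of them contain none.

Let $w=w_{s_{n+1}}$. For large $d$, the gaps with $d\leq w<d+w(\eta)$ represent each missing class exactly once. This holds both for $\Sigma_n$ and for $\Sigma_{n+1}$. By ($*$), the number $\delta$ of missing classes does not depend on $n$. Moreover, the sum of $\ell$ over them increases strictly whenever the set of missing classes changes.

If $\alpha$ is missing and $\beta\in\Pi$ has $\ell(\beta)\leq\ell(\alpha)$, then $\beta$ or $\alpha-\beta$ is missing. So there are at most $2\delta$ such classes $\beta$. This bounds $\ell(\alpha)$ independently of $n$. Hence only finitely many sets of missing classes are possible, and Step 2 follows.

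\smallskip
\textit{Step 3: $\Sigma_n$ is eventually constant.} For large $n$, the semigroup $\widetilde\Sigma=\mathcal C\cap(\Sigma_n+\ZZ\eta)$ does not depend on $n$, and $\widetilde\Sigma\setminus\Sigma_n$ is finite. In particular $\widetilde\Sigma$ is finitely generated. By ($*$), the cardinality $e$ of $\widetilde\Sigma\setminus\Sigma_n$ is constant. Moreover, the sum of $\ell$ over this set increases strictly whenever $\Sigma_n$ changes.

Write $\alpha\in\widetilde\Sigma\setminus\Sigma_n$ as a sum of $k$ nonzero generators of $\widetilde\Sigma$. For each of the $k+1$ partial sums $\beta$, one of $\beta$ and $\alpha-\beta$ lies outside $\Sigma_n$. So $k<2e$. Once more there are only finitely many possibilities, and Step 3 follows.

\smallskip
\textit{Step 4.} Once $\Sigma_n$ is constant, the first entries $\alpha$ of the test pairs lie in a fixed finite set. Each later wall has the form
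\[
s_{n+1}=\frac{i(\alpha)-i(\gamma)}{j(\gamma)-j(\alpha)}>s_0,\qquad i(\gamma)\geq0,\quad j(\gamma)>j(\alpha).
\]
The numerator is a positive integer at most $i(\alpha)$, and the denominator is a positive integer at most $i(\alpha)/s_0$. So there are finitely many possible walls, which contradicts $s_0<s_1<\cdots$.
\end{proof}

\section{Symplectic filtrations}\label{S:defect}

In this section the filtration is symplectic, so $G$ has finite codimension in $S$. This codimension can be positive (Example~\ref{Ex:cusp}), and we remove it by changing the algebra.

\begin{thm}\label{T:defect}
There is a nonzero left ideal $J$ of $\A$ such that $\{b\in\Frac\A\mid Jb\subseteq J\}$ has a filtration whose associated graded Poisson algebra is $S$.
\end{thm}

For a commutative $\CC$-algebra $\Lambda$, a subscript $\Lambda$ denotes extension of scalars. Let $\Lambda$ be a field or a discrete valuation ring. A \emph{lattice} over $\Lambda$ is a left $\A_\Lambda$-module $Q$ with an exhaustive filtration which is bounded below, together with an embedding of graded $G_\Lambda$-modules $\gr Q\subseteq S_\Lambda$ which is onto in large degrees. If $\Lambda$ is a field, the \emph{defect} of $Q$ is $\dim S_\Lambda/\gr Q$. For example, $\A$ is a lattice over $\CC$.

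A lattice over a field is finitely generated and torsion free of rank one. So it is isomorphic to a left ideal $J$, with the induced filtration up to a shift. We then have $\gr J=\varphi\gr Q$ for a homogeneous $\varphi\in S_\Lambda$. In particular, the lattice is defined over a finitely generated extension of $\CC$.

\subsection{The invariant of a lattice}\label{SS:micro}

Choose a homogeneous system of parameters $f_0,f_1$ of $G$. Put $U_0=S[f_0^{-1}]$, $U_1=S[f_1^{-1}]$ and $U_{01}=S[(f_0f_1)^{-1}]$. These are also the localizations of $G$, and $U_0\cap U_1=S$.

Let $\E_0,\E_1\subseteq\E_{01}$ be the corresponding algebraic microlocalizations of $\A$ \cite{LVO}. They are the closed subalgebras of the completion $\widehat\D$ of $\Frac\A$ generated by $\A$ and the inverses of lifts of $f_0$, of $f_1$, or of both. They are complete, with associated graded algebras $U_0$, $U_1$ and $U_{01}$. Microlocalizing a finitely generated filtered module localizes its associated graded module. Scalar extensions of complete spaces will be completed.

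Choose graded complements with
\[
U_0=S\oplus U',\qquad U_{01}=U'\oplus U_1\oplus H .
\]
Then $H\cong H^2_{S_+}(S)$. So $H$ lies in negative degrees, and it is finite dimensional in each degree. Lift homogeneous bases of $S$ and $U'$ to $\E_0$, and one of $H$ to $\E_{01}$. Let $\widehat S$, $\widehat U'$ and $\widehat H$ be the closed spans of the lifts. Then $\E_0=\widehat S\oplus\widehat U'$, and an element of $\widehat H_\Lambda$ is given by a sequence of \emph{coordinates} in $\Lambda$.

Let $Q$ be a lattice over $\Lambda$. Its microlocalizations at $f_0$ and $f_1$ are free, on generators $e_0$ and $e_1$ with leading form $1$. In the microlocalization at $f_0f_1$ we have $e_1=ge_0$, with $g\in1+F_{-1}\E_{01,\Lambda}$. Changing the generators replaces $g$ by $v_1gv_0^{-1}$, with $v_k\in1+F_{-1}\E_{k,\Lambda}$. In negative degrees, $U_{01}=U_0\oplus U_1\oplus H$. By successive approximation, we can therefore arrange that $g=1+h$ for a unique $h\in\widehat H_\Lambda$. We write $h=h(Q)$. This invariant commutes with extension of scalars.

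Conversely, let $\Lambda$ be any commutative $\CC$-algebra and let $g\in1+\widehat H_\Lambda$. Put
\[
Q_g=\E_{0,\Lambda}\cap\E_{1,\Lambda}\,g .
\]
The maps $\widehat U'_\Lambda\times\E_{1,\Lambda}\times\widehat H_\Lambda\to\E_{01,\Lambda}$ sending $(a,b,h)$ to $a-bg-h$ and to $ga-bg-h$ are bijective, because their associated graded maps are. So for $u\in\widehat S_\Lambda$ there are unique $a,a'\in\widehat U'_\Lambda$ and $b,b'\in\E_{1,\Lambda}$ such that
\begin{equation}\label{E:PhiPsi}
\Phi_g(u):=(u+a)-bg\in\widehat H_\Lambda,\qquad \Psi_g(u):=g(u+a')-b'g\in\widehat H_\Lambda .
\end{equation}
All these elements depend linearly on $u$ and are compatible with base change. Both $u+a$ and $u+a'$ have the same leading form as $u$.

The map $u\mapsto u+a$ identifies $\ker\Phi_g$ with $Q_g$. Hence, if $\Lambda$ is a field and $\Phi_g$ has finite rank, then $Q_g$ is a lattice of defect $\operatorname{rank}\Phi_g$, with $h(Q_g)=g-1$. Any lattice $Q$ with $h(Q)=g-1$ embeds in $Q_g$. Its defect is therefore at least $\operatorname{rank}\Phi_g$.

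\subsection{Specialization}

\begin{lemma}\label{L:spec}
Let $Q$ be a lattice of defect $c$ over a field $\Lambda$. Let $O\supseteq\CC$ be a discrete valuation ring with fraction field $\Lambda$ and residue field $k$. Then there is a lattice over $k$ of defect at most $c$. If there is none of defect less than $c$, then all coordinates of $h(Q)$ lie in $O$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer. Identify $Q$ with a left ideal of $\A_\Lambda$. Put $I=Q\cap\A_O$ and $I_n=I\cap F_nQ$. Each $I_n$ is a finite free $O$-module and a direct summand of $I_{n+1}$. Rescale the embedding $\gr Q\subseteq S_\Lambda$ so that $N=\gr I$ lies in $S_O$ but not in $\varpi S_O$. Put $P=S_O/N$, and let $P[\varpi]$ be the kernel of $\varpi$ on $P$. We have an exact sequence
\[
0\to P[\varpi]\to N/\varpi N\to S_k\to P/\varpi P\to0 .
\]
Its outer terms have dimension at most one as $G_k$-modules. So $N/\varpi N$ has rank one and its torsion submodule is $P[\varpi]$.

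The quotient $J=I/\varpi I$ is a nonzero left ideal of $\A_k$, filtered by the spaces $J_n=I_n/\varpi I_n$. Let $J'_n=J\cap F_{n+e}\A_k$, where $e$ is the least integer such that $J_n\subseteq J'_n$ for all $n$. Consider the Rees modules $M=\bigoplus J_n\tau^n$ and $M'=\bigoplus J'_n\tau^n$ over the Rees algebra of $\A_k$, which is noetherian. The module $T=M'/M$ is finitely generated, so it is killed by a power of $\tau$. We have $M/\tau M=N/\varpi N$. Up to a shift in the first term, there is an exact sequence
\[
0\to T[\tau]\to M/\tau M\to M'/\tau M'\to T/\tau T\to0 .
\]
The middle map is nonzero by the choice of $e$, and its target is torsion free of rank one. Hence $T[\tau]\cong P[\varpi]$, and $T/\tau T$ has dimension at most one.

Thus $W=(N/\varpi N)/P[\varpi]$ is a graded submodule both of $S_k$ and of $M'/\tau M'$, with quotients $P/\varpi P$ and $T/\tau T$. Let $\mathfrak p$ be a height one prime of $G_k$. Its local ring is a discrete valuation ring. Additivity of length gives, at $\mathfrak p$,
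\[
\operatorname{length}T/\tau T=\operatorname{length}T[\tau]=\operatorname{length}P[\varpi]=\operatorname{length}P/\varpi P .
\]
Here the length of $T$ is computed through its $\tau$-adic filtration. So $M'/\tau M'$ and $S_k$ agree at every height one prime. As $S_k$ is normal, $M'/\tau M'$ is a submodule of $S_k$ of finite codimension. That is, $J$ is a lattice for the filtration $J'_n$. Since $\dim J_n=\dim F_nQ$, its defect is $c-\dim T_n$ for all large $n$.

If this defect is $c$, then $T$ is finite dimensional. The lengths above are then all zero, so $P/\varpi P$ is finite dimensional. By Nakayama's lemma, $P$ vanishes in large degrees. Hence $I$ is a lattice over $O$, and $h(Q)=h(I)$ has its coordinates in $O$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:defect}}

Let $c$ be the least defect of a lattice over any field containing $\CC$. It is attained over a finitely generated field. Applying Lemma~\ref{L:spec} repeatedly to lower the transcendence degree, we see that it is attained over $\CC$. So there is $g\in1+\widehat H$ with $\operatorname{rank}\Phi_g=c$.

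\smallskip
\textit{Claim: $\Psi_g=0$.}

Suppose that $\Psi_g(u)\neq0$ for some $u\in\widehat S$. The differential equation
\[
\frac{d\tilde g}{d\varepsilon}=\Psi_{\tilde g}(u),\qquad \tilde g(0)=g,
\]
can be solved order by order in $\varepsilon$. Its solution is $\tilde g=1+\tilde h$, where $\tilde h$ has coordinates in $\CC[[\varepsilon]]$. Some coordinate $\zeta$ is not constant, so it is transcendental over $\CC$.

By \eqref{E:PhiPsi}, we have $d\tilde g/d\varepsilon=\tilde gb_0-b_1\tilde g$, with $b_k\in\E_k[[\varepsilon]]$. Define $v_k\in1+\varepsilon\E_k[[\varepsilon]]$ by $dv_k/d\varepsilon=v_kb_k$. Then $v_1\tilde gv_0^{-1}$ has derivative zero, so $\tilde g=v_1^{-1}gv_0$. The $v_k$ do not preserve the filtration. Nevertheless, over $\Lambda_n=\CC[\varepsilon]/(\varepsilon^n)$ they give
\[
Q_{\tilde g}=(Q_g\otimes\Lambda_n)\,v_0 .
\]
So over $\Lambda_n$ the kernel of $\Phi_{\tilde g}$ is a free module, which reduces to $\ker\Phi_g$ modulo $\varepsilon$. Free $\Lambda_n$-modules are injective. Hence this kernel is a direct summand of $\widehat S\otimes\Lambda_n$, with a free complement of rank $c$. It follows that all minors of $\Phi_{\tilde g}$ of size $c+1$ vanish modulo $\varepsilon^n$. This holds for every $n$, so they vanish.

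Therefore $Q_{\tilde g}$, formed over $\CC((\varepsilon))$, is a lattice of defect at most $c$, hence exactly $c$. Its invariant is $\tilde h$. This lattice is defined over a finitely generated subfield, which must contain $\zeta$. That subfield has a discrete valuation, trivial on $\CC$, at which $\zeta$ has a pole. This contradicts Lemma~\ref{L:spec} and the minimality of $c$. The claim is proved.

\smallskip
Let $\BB=\E_0\cap g^{-1}\E_1g$, a filtered subalgebra of $\widehat\D$. Clearly $\gr\BB\subseteq U_0\cap U_1=S$. By the claim and \eqref{E:PhiPsi}, every homogeneous element of $S$ is the leading form of an element of $\BB$. So $\gr\BB=S$, with the given bracket.

The closures of $\E_0Q_g$ and $\E_1Q_g$ are $\E_0$ and $\E_1g$. Hence $\BB=\{b\in\widehat\D\mid Q_gb\subseteq Q_g\}$. Since $Q_g$ is finitely generated of rank one, $Q_g=Jd$ for a left ideal $J\neq0$ of $\A$ and some $0\neq d\in\widehat\D$. Then $d\BB d^{-1}=\{b\in\Frac\A\mid Jb\subseteq J\}$. \qed

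\section{The birational classification}\label{S:main}

\subsection{Proofs of the main results}

We need two results from the literature. Let $\Gamma\subset\mathrm{SL}_2(\CC)$ be finite, and give $\CC[x,y]^\Gamma$ its standard grading and bracket.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every filtered quantization of $\CC[x,y]^\Gamma$ is a spherical symplectic reflection algebra, that is, one of the noncommutative algebras $\mathcal O^\lambda$ of \cite{CBH}. This is due to Losev \cite[Sec.~3]{Lo}.
\item Every noncommutative $\mathcal O^\lambda$ has division ring of fractions $\D_1$. This is due to Crawley-Boevey \cite{CB}, who proves it through the Conze embedding of $\mathcal O^\lambda$ in $\A_1$.
\end{enumerate}

\begin{thm}\label{T:main}
Let $\A$ be a noncommutative algebra with an admissible filtration. Then \textup{(a)} or \textup{(b)} of Theorem~\textup{B} holds.
\end{thm}

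\begin{proof}
By Theorem~\ref{T:term} and Lemma~\ref{L:notconn}, we may assume that the filtration is symplectic. Theorem~\ref{T:defect} gives $J$ such that $\BB=\{b\in\Frac\A\mid Jb\subseteq J\}$ quantizes $S=\CC[x,y]^\Gamma$. Since $J\subseteq\BB$, we have $\Frac\BB=\Frac\A$. It remains to identify this division ring.

The grading of $S$ lifts to a positive $\QQ$-grading of $\CC[x,y]$ which commutes with $\Gamma$. So we may take $x$ and $y$ to be homogeneous and to span a $\Gamma$-stable space. The bracket is nondegenerate off the origin, so $\{x,y\}$ is a nonzero constant.

If $\Gamma$ is not cyclic, it acts irreducibly, and so $\deg x=\deg y$. After rescaling, the grading and the bracket are the standard ones. Then $\Frac\BB\cong\D_1$ by (i) and (ii).

If $\Gamma$ is cyclic of order $n$, we may assume that $S=\CC[x^n,y^n,xy]$, and $\deg xy=r$. Choose $z\in\BB$ whose leading form is the multiple of $xy$ with $\{\bar z,x\}=x$ and $\{\bar z,y\}=-y$. Then $\ad z$ preserves each finite dimensional space $F_d\BB$. So $\BB$ is the direct sum of the generalized eigenspaces $\BB_k$ of $\ad z$. We have
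\[
\BB_0=\CC[z],\qquad \gr\BB_n=\CC[xy]\,x^n,\qquad \gr\BB_{-n}=\CC[xy]\,y^n .
\]
Take $u\in\BB_n$ and $v\in\BB_{-n}$ with leading forms $x^n$ and $y^n$. Then $[z,u]-nu$ lies in $\BB_n$ and has smaller degree than $u$, so it is zero. Also $0\neq uv\in\CC[z]$, and $z,u,v$ generate $\BB$. Hence $\Frac\BB$ is generated by $z$ and $u$. These two elements generate a copy of $\A_x$, so $\Frac\BB\cong\D_1$.
\end{proof}

Since $\D_1=\Frac\DD(\mathbb A^1)$, we obtain Theorem~A. We state it together with its graded form, which is the setting of \cite{Ar}.

\begin{cor}\label{C:artin}
Let $\D$ be one of the following division rings:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Frac\A$, where $\A$ is any algebra with an admissible filtration;
\item the function skew field of a connected graded domain $R$ having a central homogeneous element $\tau$ of positive degree, such that $R/\tau R$ is a finitely generated commutative domain of Krull dimension two.
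\end{enumerate}
Then $\D$ is commutative, or $\D\cong\Frac\DD(Y)$ for a smooth affine curve $Y$.
\end{cor}

\begin{proof}
Part (a) follows from Theorem~\ref{T:main}. In (b), $\D$ is the division ring of $R[\tau^{-1}]_0$. Filter this algebra by the spaces $R_{n\deg\tau}\tau^{-n}$. The associated graded algebra is a Veronese subring of $R/\tau R$, so the filtration is admissible.
\end{proof}

\begin{thm}\label{T:luroth}
Let $\A$ be a noncommutative subalgebra of $\D_1$ with an admissible filtration. Then $\Frac\A\cong\D_1$.
\end{thm}

\begin{proof}
By Theorem~\ref{T:main}, we may assume that $\A[f^{-1}]\cong\DD(Y)$. We must show that $Y$ is rational.

The embedding $\DD(Y)\to\D_1$ is given by finitely many fractions, and the defining relations of $\DD(Y)$ are verified by finitely many identities in $\A_1$. So it can be reduced modulo a suitable large prime $p$. We obtain a homomorphism $\psi:\DD(Y_k)\to\Frac\A_1(k)$ over $k=\overline{\mathbb F}_p$. Here $Y_k$ is a smooth curve of the same genus as $Y$, and $\DD(Y_k)$ is generated by functions and vector fields.

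The source of $\psi$ is an Azumaya algebra of degree $p$, and its center contains the $p$-th powers of the functions \cite{BMR}. So its image has PI degree $p$. The target is a division algebra of degree $p$ over its center $Z$, which is a rational function field. Hence the image of $\psi$ spans the target over $Z$, and $\psi$ maps the center into $Z$.

As in Lemma~\ref{L:notconn}, there are a function $x$ and a vector field $y$ with $[y,x]=1$. Then $\psi(x)\notin k$, and so $\psi(x^p)\notin k$. Thus the function field of the Frobenius twist of $Y_k$ embeds in $Z$. By L\"uroth's theorem, $Y_k$ has genus zero.
\end{proof}

\subsection{Special cases}

We close with examples which illustrate the steps of the proof and the sharpness of the results.

\begin{exam}[The algebras $\A_h$]\label{Ex:Ah}
Suppose that $\gr\A=\CC[x,y]$ with $0<\deg x\leq\deg y$. Lifts of the generators satisfy $[y,x]=cy+h(x)$ with $c\in\CC$. If $c=0$, then $\A\cong\A_h$. Otherwise $y'=y+h/c$ satisfies $[y',x]=cy'$, and $\A\cong\A_x$.

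Conversely, let $d=\deg h$. Giving $x$ degree $1$ and $\y$ degree $n\geq\max(d,1)$ defines an admissible filtration of $\A_h$. For $d\geq1$ the line $x=0$ is polar. The frame has $\val x=(1,0)$, $\val\y=(d-1,1)$ and $\kappa=d-1$. Its wall is $\infty$, and Theorem~\textup{B(a)} is the equality $\A_h[h^{-1}]=\DD(\mathbb A^1\setminus h^{-1}(0))$.
\end{exam}

\begin{exam}[An exceptional step]
In $\A_x$, put $z=x+\y^2$, so that $[\y,z]=z-\y^2$. Give $\y$ degree $2$ and $z$ degree $3$. The line $\y=0$ is polar, and the frame has $\val\y=(1,0)$, $\val z=(1,1)$, $s=1/2$ and $\kappa=1$. The wall is $s_1=1$. There the polar curve becomes $z=\y^2$, with $m'=2$ and $\kappa'=0$. The new frame has wall $\infty$, and it recovers the locally ad-nilpotent element $x$.
\end{exam}

\begin{exam}[Curves of any genus]\label{Ex:genus}
Let $Y$ be the complement of one point in a smooth projective curve, and let $\delta\neq0$ be a vector field on $Y$. Filter $\CC[Y][y;\delta]$ by the order of the pole at that point, giving $y$ a large degree. The associated graded algebra is a polynomial ring in $y$ over a numerical semigroup ring. So the filtration is admissible, and the division ring of fractions is $\Frac\DD(Y)$.
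\end{exam}

\begin{exam}[Positive defect]\label{Ex:cusp}
Let $\A$ be the ring of differential operators on the cuspidal cubic, with the filtration induced by the Bernstein degree on $\D_1$. Then $\gr\A=\CC\oplus(x,y)^2\subset\CC[x,y]$, so the filtration is symplectic and $\dim S/G=2$. The algebra given by Theorem~\ref{T:defect} is $\A_1$. In general, the endomorphism rings of the ideals of $\A_1$ are parametrized by the Calogero--Moser spaces \cite{BW}. In that case the proof of Theorem~\ref{T:defect} amounts to sending the Calogero--Moser particles to infinity.
\end{exam}

\end{document}
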